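\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\av}{\alpha^\vee}
\newcommand{\tg}{\tilde g}

\begin{document}

\title{Jordan structure and algebraic integrability of ${\cal PT}$-deformed Calogero--Sutherland models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Jordan normal form of the ${\cal PT}$-deformed Calogero--Sutherland Hamiltonian on the torus, for every irreducible reduced root system and all real couplings. Each generalized eigenspace of the Liouville charges is identified with the cohomology ring of a smooth Hessenberg variety, on which the nilpotent part of the Hamiltonian is a Lefschetz operator. All block sizes and degeneracies then follow by counting points in a Weyl orbit. For integer couplings the conserved charges realize the whole cohomology ring, and the odd charge $Q$ is invertible on the levels inherited from the Hermitian model and zero on all others. The degeneracies previously reported for $A_2$ and $G_2$ are algebraic multiplicities, which can exceed the number of eigenstates.
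\end{abstract}

\section{Introduction}

The Calogero--Sutherland model describes particles on a circle with inverse-square interactions \cite{Cal,Suth}, and it remains integrable when the particle permutations are replaced by any Weyl group \cite{OP}. A constant imaginary shift of the coordinates turns its singular potential into a smooth ${\cal PT}$-symmetric one. The resulting Hamiltonian need not be diagonalizable, so its solution requires the Jordan blocks as well as the eigenvalues. In this work we find these blocks and the action of the conserved charges on them.

Imaginary shifts entered the subject with Znojil and Tater \cite{ZT}, and other deformations are surveyed in \cite{Fring}. Correa and Lechtenfeld used complex deformations to regularize angular \cite{CL17} and trigonometric models \cite{CL19}, with a review in \cite{CL21}. For the trigonometric $A_2$ and $G_2$ systems they observed that the tower of states at coupling $1{-}g$ becomes normalizable and joins the tower at coupling $g$. They read off the degeneracies from lattice points on energy shells and showed that, for integer $g$, an odd charge $Q$ connects the towers. This leaves open whether every lattice point carries an eigenfunction, which states lie outside the towers, and what happens in higher rank.

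Some information is available from spectral theory. Periodic potentials with Fourier modes in a half-space have the free spectrum, as shown by Gasymov in one dimension \cite{Gas} and by Veliev in any dimension \cite{Vel}. The latter also gives criteria for certain generalized eigenfunctions to be eigenfunctions. In rank one, Correa and Plyushchay found the exceptional points of the shifted model and related them to its odd charge \cite{CP}. Sergeev and Veselov described generalized eigenspaces in a different setting, with infinitely many variables and irrational coupling \cite{SV}. To our knowledge, the Jordan form of the shifted model has not been determined beyond rank one.

Our solution combines two theories. The first is the algebraic integrability of Chalykh, Veselov and Styrkas \cite{CV,VSC}, which rests on gluing conditions for a Baker--Akhiezer function. The second concerns Hessenberg varieties \cite{DPS,GKM06,HMSZ}, whose equivariant cohomology is given by congruences along the edges of a graph \cite{GKM98}. We show that near a Weyl orbit of weights the gluing conditions are exactly these congruences, with the Bloch momentum as equivariant parameter. Periodicity sets this momentum to zero and leaves the ordinary cohomology. Other topological realizations of quasi-invariants were constructed in \cite{BR,BLR}. For two unequal couplings we borrow a splitting of the adjoint representation in small characteristic, which Antor \cite{Antor}, building on work of Kato, used for affine Hecke algebras.

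Section 2 states and proves the Jordan decomposition for all real couplings. Section 3 specializes to integer couplings, treats the additional charges and the towers, and works out examples. Section 4 lists the problems that remain.

\section{Jordan blocks in Calogero--Sutherland models}

Let $R$ be an irreducible reduced crystallographic root system in a Euclidean space $V$ of dimension $r$, with Weyl group $W$, reflections $s_\alpha$ and coroots $\av=2\alpha/\alpha^2$. We write $P$ for the weight lattice and $\Lambda^\vee$ for the coroot lattice. Fix $\epsilon\in V$ orthogonal to no root, and call $\alpha$ positive if $\alpha\cdot\epsilon>0$. This determines the simple roots $\alpha_i$, their non-negative integer span $\Lambda_+$ and the dominant weights $P_+$. With $z=x+\im\epsilon$, the Hamiltonian is
\begin{equation}\label{ham}
H=-\partial^2+U\ ,\qquad
U=\sum_{\alpha>0}\frac{g_\alpha(g_\alpha{-}1)\,\alpha^2}{4\sin^2(\alpha\cdot z/2)}
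=-\sum_{\alpha>0}g_\alpha(g_\alpha{-}1)\,\alpha^2\sum_{n\ge1}n\,e^{\im n\alpha\cdot z}\ .
\end{equation}
The potential is smooth and bounded, and $H$ acts in $L^2(V/2\pi\Lambda^\vee)$ on the domain of the Laplacian. It commutes with the product of $x\mapsto-x$ and complex conjugation. The real couplings $g_\alpha$ depend only on the root length. By the symmetry $g_\alpha\leftrightarrow1{-}g_\alpha$ we may assume $g_\alpha\ge\frac12$, and we put
\begin{equation}
m_\alpha=g_\alpha-1\quad\text{for } g_\alpha\in\Z\ ,\qquad m_\alpha=\infty\quad\text{otherwise}\ .
\end{equation}

Consider a differential operator $L$ whose coefficients are polynomials in the functions $\cot(\alpha\cdot z/2)$. These expand in the modes $e^{\im\nu\cdot z}$ with $\nu\in\Lambda_+$, and we call the coefficient $\sigma_L(k)$ of $e^{\im k\cdot z}$ in $Le^{\im k\cdot z}$ the \emph{symbol} of $L$. If $L$ commutes with $H$ we call it a \emph{charge}. We use two known results.
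\begin{itemize}
\item For all couplings, every $W$-invariant polynomial $p(k)$ is the symbol of a charge $C_p$. These are the commuting Liouville charges, and $H=C_{k^2}$ \cite{Opdam,Heck}.
\item For integer couplings there is a unique function $\psi(k,z)=F(k,z)\,e^{\im k\cdot z}$, with $F$ a polynomial in $k$ of highest term $\prod_{\alpha>0}(k\cdot\av)^{m_\alpha}$, such that
\begin{equation}\label{glue}
\psi(k,z)=\psi(k{+}j\alpha,z)\quad\text{on}\quad \Pi_{\alpha,j}=\{k\cdot\av=-j\}\ ,\qquad \alpha>0\ ,\quad 1\le j\le m_\alpha\ .
\end{equation}
Here $j$ is an integer, and $k+j\alpha=s_\alpha k$ on $\Pi_{\alpha,j}$. This Baker--Akhiezer function obeys $H\psi=k^2\psi$. It arises from the plane wave through a chain of intertwiners, so $F$ is polynomial in the cotangents. Every \emph{quasi-invariant}, meaning a polynomial in $k$ that satisfies the conditions (\ref{glue}), is the symbol of a charge \cite{CV,VSC} (see also \cite[Section 2]{FV}).
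\end{itemize}

For $\lambda\in P_+$ and $\mu\in W\lambda$ we define
\begin{equation}\label{betti}
\begin{gathered}
d(\lambda)=\#\{\alpha>0:\ 0<\lambda\cdot\av\le m_\alpha\}\ ,\qquad
\iota(\mu)=\#\{\alpha>0:\ -m_\alpha\le\mu\cdot\av<0\}\ ,\\
b_j(\lambda)=\#\{\mu\in W\lambda:\ \iota(\mu)=j\}\ ,
\end{gathered}
\end{equation}
so that $0\le\iota(\mu)\le d(\lambda)$ and $b_{-1}=0$. The main result holds for every $R$ and all real couplings.
\begin{enumerate}
\item[(A)] The spectrum of $H$ is $\{\lambda^2:\lambda\in P_+\}$. The generalized eigenspace at energy $E$ is $\bigoplus_{\lambda^2=E}\cE_\lambda$, where $\cE_\lambda$ is the joint generalized eigenspace of the $C_p$ with eigenvalues $p(\lambda)$, and $\dim\cE_\lambda=|W\lambda|$.
\item[(B)] There is a smooth projective variety $X_\lambda$ of pure dimension $d=d(\lambda)$, with even Betti numbers $b_j=b_j(\lambda)$ and no odd cohomology, whose cohomology ring $\cR_\lambda$ is isomorphic to $\cE_\lambda$ as a vector space. Under this isomorphism every charge is multiplication by a class, and $H-\lambda^2$ corresponds to a nonzero multiple of an ample class.
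\item[(C)] On $\cE_\lambda$ the Hamiltonian has exactly
\begin{equation}\label{blocks}
b_j-b_{j-1}\quad\text{Jordan blocks of size}\quad d+1-2j\ ,\qquad 0\le j\le d/2\ .
\end{equation}
Hence the number of linearly independent eigenstates of energy $E$ is
\begin{equation}\label{deg}
\deg(E)=\sum_{\lambda\in P_+,\ \lambda^2=E}b_{\lfloor d(\lambda)/2\rfloor}(\lambda)\ .
\end{equation}
\end{enumerate}
The proof takes four steps. The eigenvalues found in the first step are a case of \cite{Gas,Vel}, and the pole structure in the second goes back to Heckman and Opdam \cite{HO,Opdam}. We derive both in the form needed afterwards.

\medskip
\emph{The spectrum and formal Fourier series}
\medskip

Let $N(E)$ be the number of $\mu\in P$ with $\mu^2=E$. For $\zeta$ outside the free spectrum put $K=U(-\partial^2-\zeta)^{-1}$. For $n>r/2$ the operator $K^n$ is of trace class, and by (\ref{ham}) its diagonal in the Fourier basis vanishes. Lidskii's theorem then shows that all high power sums of the eigenvalues of $K$ are zero, so $K$ is quasinilpotent. Therefore $-\partial^2+\tau U-\zeta$ is inverted by a convergent Neumann series for every $\tau$.

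The Riesz projection around $E$ is continuous in $\tau\in[0,1]$, so its rank is constantly $N(E)$. The same argument applies in the closed invariant subspace spanned by the modes $\mu+\nu$ with $\mu^2=E$ and $\nu\in\Lambda_+$. Thus the generalized eigenspace of $H$ has dimension $N(E)$ and lies in that subspace. Its elements are smooth by ellipticity. By Keldysh's theorem \cite[Chapter V]{GK}, these eigenspaces together span a dense subspace of $L^2$.

By a formal series we mean a sum $u=\sum_\eta u_\eta e^{\im\eta\cdot z}$ supported in finitely many cones $\mu+\Lambda_+\subset P$. Charges act on such series. We order $P$ by a linear functional that is injective on $P$ and positive on the positive roots, and write $\prec$ for this order. Every $u\ne0$ then has a lowest mode $\mu$, and
\begin{equation}\label{low}
(L-\kappa)^n u=0\qquad\Longrightarrow\qquad\sigma_L(\mu)=\kappa\ .
\end{equation}
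A formal generalized eigenvector of $H$ is therefore fixed by its coefficients on the shell $\mu^2=E$, and such vectors form a space of dimension at most $N(E)$. It follows that all of them converge and belong to $L^2$. From here on we may compute formally.

\medskip
\emph{Gluing conditions at arbitrary coupling}
\medskip

For generic $k$ the equation $H\Phi=k^2\Phi$ has a unique solution $\Phi=\sum_{\nu\in\Lambda_+}\phi_\nu(k)\,e^{\im(k+\nu)\cdot z}$ with $\phi_0=1$. It is given by
\begin{equation}\label{rec}
(2k\cdot\nu+\nu^2)\,\phi_\nu=\sum_{\alpha>0}g_\alpha(g_\alpha{-}1)\,\alpha^2\sum_{n\ge1}n\,\phi_{\nu-n\alpha}\ ,
\end{equation}
where $\phi_\nu=0$ outside $\Lambda_+$. Uniqueness implies $L\Phi=\sigma_L(k)\Phi$ for every charge. A charge is determined by its symbol, because the lowest mode of a nonzero operator survives in $L\Phi$. We introduce the normalization
\begin{equation}\label{cfun}
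c(k)=\prod_{\alpha>0}\frac{\Gamma(k\cdot\av+g_\alpha)}{\Gamma(k\cdot\av+1)}\ .
\end{equation}
For integer $g_\alpha$ the corresponding factor is $\prod_{j=1}^{m_\alpha}(k\cdot\av+j)$. For any couplings and $\mu\in P$, the function $c(\mu+\xi)$ equals, near $\xi=0$, a nonvanishing holomorphic function times
\begin{equation}\label{euler}
e_\mu(\xi)=\prod_{\alpha>0,\ -m_\alpha\le\mu\cdot\av<0}\av\cdot\xi\ ,\qquad \deg e_\mu=\iota(\mu)\ .
\end{equation}
We claim that the coefficients of $c\,\Phi$ are holomorphic near every point of $P$ and that $c\,\Phi$ satisfies (\ref{glue}) coefficient by coefficient.

For integer couplings the Baker--Akhiezer function equals $\psi_0(k)\Phi$, where $\psi_0$ is a polynomial with the same highest term as $c$. The right-hand side of (\ref{glue}) does not contain the mode $e^{\im k\cdot z}$, so $\psi_0$ vanishes on each of these hyperplanes. Hence $\psi_0=c$, and the claim holds.

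In general, (\ref{rec}) expresses $\phi_\nu$ as a polynomial in $(k,g)$ divided by a product of affine forms in $k$ that do not depend on $g$. For positive integer couplings we have just seen that $\phi_\nu$ has at most simple poles, all on hyperplanes $\Pi_{\alpha,j}$ with $\alpha>0$ and $j\ge1$. This is a divisibility condition on the numerator. It is polynomial in $g$ and thus holds for all $g$. For large integer couplings, (\ref{glue}) reads
\begin{equation}\label{res}
(k\cdot\av+j)\,\phi_\nu(k)=\varrho(k)\,\phi_{\nu-j\alpha}(k{+}j\alpha)\quad\text{on }\Pi_{\alpha,j}\ ,\qquad
\varrho(k)=(k\cdot\av+j)\,\frac{c(k{+}j\alpha)}{c(k)}\ .
\end{equation}
Since $j\alpha\cdot\beta^\vee\in\Z$ for all roots $\beta$, the function $\varrho$ is rational in $(k,g)$. On $\Pi_{\alpha,j}$ it equals
\begin{equation}\label{rho}
\frac{(-1)^{j-1}}{(j{-}1)!\,j!}\prod_{n=-j}^{j-1}(g_\alpha+n)
\end{equation}
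times factors $(k\cdot\beta^\vee+n)^{\pm1}$ and $(k\cdot\beta^\vee+g_\beta+n)^{\pm1}$ with positive $\beta\ne\alpha$ and $n\in\Z$. For no value of $g$ does such a factor vanish identically on $\Pi_{\alpha,j}$. Moreover, $\phi_{\nu-j\alpha}(k{+}j\alpha)$ has no pole along this hyperplane, because $(k{+}j\alpha)\cdot\av=j>0$ there. After clearing denominators, (\ref{res}) is a polynomial identity, and so it extends to all couplings.

If $j>m_\alpha$, then (\ref{rho}) vanishes and $\phi_\nu$ has no pole along $\Pi_{\alpha,j}$. The remaining poles through $\mu$ are cancelled by $e_\mu$. For $j\le m_\alpha$, multiplying (\ref{res}) by $c(k)/(k\cdot\av+j)$ returns (\ref{glue}). This proves the claim, and we write $\psi=c\,\Phi$ for all couplings.

\medskip
\emph{Generalized eigenspaces from a graph}
\medskip

Fix $\lambda\in P_+$. Join $\mu\in W\lambda$ to $s_\alpha\mu$ by an edge whenever $0<|\mu\cdot\av|\le m_\alpha$, and define the graded $\C[\xi]$-algebra
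\begin{equation}\label{gkm}
A=\bigl\{(f_\mu)_{\mu\in W\lambda}:\ f_\mu\in\C[\xi]\ ,\quad f_\mu\equiv f_{s_\alpha\mu}\ \ \mathrm{mod}\ \av\cdot\xi\ \text{ for every edge}\bigr\}\ .
\end{equation}
Let $\widehat A$ be the same algebra with power series in place of polynomials, and let $\fm$ be the ideal of $\C[\xi]$ generated by the components of $\xi$. We collect the expansions of $\psi$ around the orbit into one object,
\begin{equation}\label{Psi}
\Psi=\bigl(e^{-\im\xi\cdot z}\,\psi(\mu{+}\xi,z)\bigr)_{\mu\in W\lambda}=\sum_{\eta\in P}a^\eta\,e^{\im\eta\cdot z}\ ,\qquad
a^\eta_\mu(\xi)=(c\,\phi_{\eta-\mu})(\mu{+}\xi)\ .
\end{equation}
By the previous step, every $a^\eta$ lies in $\widehat A$. For $\eta\in W\lambda$, the entry $a^\eta_\mu$ vanishes if $\mu\succ\eta$, and $a^\eta_\eta$ is a unit times $e_\eta$.

Any family in $\widehat A$ with these two properties is a $\C[[\xi]]$-basis, by a triangular argument familiar from equivariant cohomology \cite{GZ}. Independence is clear. Given $f\ne0$, let $\eta$ be the highest vertex with $f_\eta\neq0$. The neighbours above $\eta$ correspond to the factors of $e_\eta$, and $f$ vanishes at all of them. These factors are pairwise non-proportional, so $e_\eta$ divides $f_\eta$. We subtract a multiple of $a^\eta$ and continue downwards.

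The same argument shows that the homogeneous components $\bar a^\eta$ of degree $\iota(\eta)$ of the $a^\eta$ form a basis of $\widehat A$, and also a $\C[\xi]$-basis of $A$. Consequently
\begin{equation}\label{ring}
\cR_\lambda:=A/\fm A=\widehat A/\fm\widehat A=\bigoplus_{j=0}^d\cR_\lambda^j\ ,\qquad\dim\cR_\lambda^j=b_j\ .
\end{equation}
We denote classes in $\cR_\lambda$ by square brackets. To a linear functional $\ell$ on $\cR_\lambda$ we assign the formal series
\begin{equation}\label{states}
u_\ell=\sum_{\eta\in P}\ell\bigl([a^\eta]\bigr)\,e^{\im\eta\cdot z}\ .
\end{equation}
The assignment is injective, since the $[a^\eta]$ span $\cR_\lambda$.

Let $L$ be a charge. Applying it to (\ref{glue}) gives $\sigma_L(k)=\sigma_L(k{+}j\alpha)$ on $\Pi_{\alpha,j}$ for $j\le m_\alpha$, because $c(k{+}j\alpha)$ does not vanish identically there. Hence the tuple $\hat\sigma_L=(\sigma_L(\mu{+}\xi))_\mu$ lies in $A$, and
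\begin{equation}
L_\xi\Psi=\hat\sigma_L\Psi\qquad\text{with}\qquad L_\xi=e^{-\im\xi\cdot z}L\,e^{\im\xi\cdot z}\ .
\end{equation}
The operator $L_\xi$ is the same at all vertices. Each Fourier coefficient of $(L_\xi-L)\Psi$ is thus a finite combination of the $a^\eta$ with coefficients in $\fm$, and it drops out in $\cR_\lambda$. We obtain
\begin{equation}\label{action}
L\,u_\ell=u_{\ell'}\qquad\text{with}\qquad\ell'(f)=\ell\bigl([\hat\sigma_L]\,f\bigr)\ .
\end{equation}
For $L=C_p-p(\lambda)$ the tuple $\hat\sigma_L$ has no constant term, so its class is nilpotent. By the first step the $u_\ell$ converge and lie in $\cE_\lambda$. Invariant polynomials separate orbits and $\sum_{\lambda^2=E}|W\lambda|=N(E)$, so the series (\ref{states}) span the whole generalized eigenspace. This proves (A) and gives $\cE_\lambda\cong\cR_\lambda^*$. Finally, $(\mu+\xi)^2=\lambda^2+2\mu\cdot\xi+\xi^2$ and $[\xi^2]=0$, so
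\begin{equation}\label{omega}
H-\lambda^2\quad\text{is the transpose of multiplication by}\quad 2\omega\ ,\qquad\omega=\bigl[(\mu\cdot\xi)_\mu\bigr]\in\cR_\lambda^1\ .
\end{equation}

\medskip
\emph{Hessenberg varieties and the block sizes}
\medskip

Let $G$ be the adjoint simple group with root system $R^\vee$ over an algebraically closed field $\Bbbk$, with maximal torus $T$ and Lie algebras $\mathfrak g\supset\mathfrak t=\mathrm{Hom}(\Lambda^\vee,\Bbbk)$. For a root $\gamma=\av$ of $G$ we write $m_\gamma=m_\alpha$ and denote the root subgroup by $y_\gamma(t)$. We need a $G$-module $\cV$ with two properties.
\begin{itemize}
\item Its nonzero weights are the roots of $G$, each occurring once, and it is a direct sum of submodules on each of which $m_\gamma$ is constant.
\item It contains a vector $v$ of weight zero with $y_\gamma(t)v=v+t\,v_\gamma$ for all $\gamma$, where $v_\gamma\ne0$ has weight $\gamma$.
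\end{itemize}
If all $m_\alpha$ agree, we take $\Bbbk=\C$, $\cV=\mathfrak g$ and a regular $v\in\mathfrak t$.

Otherwise we let the characteristic of $\Bbbk$ be the ratio $p\in\{2,3\}$ of the squared root lengths. Let $\mathfrak t_s\subset\mathfrak t$ be the common kernel of the long roots of $G$, and let $\mathfrak g_s$ be the sum of $\mathfrak t_s$ and the short root spaces. This is a $G$-submodule, namely the kernel of the differential of the special isogeny \cite{Stein}. Following \cite{Antor}, we take $\cV=\mathfrak g_s\oplus\mathfrak g/\mathfrak g_s$. The lattice spanned by the long roots contains $p\Lambda^\vee$ but no short root, so every short root is nonzero on $\mathfrak t_s$. No root lies in $p\Lambda^\vee$, so every long root is nonzero on $\mathfrak t/\mathfrak t_s$. A generic $v\in\mathfrak t_s\oplus\mathfrak t/\mathfrak t_s$ therefore has the second property.

Let $\cV_\mu\subset\cV$ be the sum of the zero weight space and the weight spaces with $\mu\cdot\gamma\ge-m_\gamma$. By the first property, $\cV_\lambda$ is stable under the parabolic subgroup $\mathsf P_\lambda$ generated by $T$ and the $y_\gamma$ with $\lambda\cdot\gamma\ge0$. We define
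\begin{equation}\label{hess}
X_\lambda=\{h\mathsf P_\lambda\in G/\mathsf P_\lambda:\ h^{-1}v\in\cV_\lambda\}\ .
\end{equation}
For $\cV=\mathfrak g$ this is a regular semisimple partial Hessenberg variety, whose geometry is known \cite{DPS,HMSZ}. The standard argument, which we now give, covers both cases.

The $T$-fixed points $x_\mu$ of $G/\mathsf P_\lambda$ are labelled by $\mu\in W\lambda$, and all lie in $X_\lambda$. Around $x_\mu$ we have the affine chart $\prod_{\mu\cdot\gamma<0}y_\gamma(t_\gamma)\,x_\mu$, on which $T$ acts linearly with pairwise non-proportional weights $\gamma$. In this chart $X_\lambda$ is cut out by one equation for each $\gamma$ with $\mu\cdot\gamma<-m_\gamma$, and the linear part of that equation is $-t_\gamma$. So $X_\lambda$ is smooth of dimension $d$ at every fixed point. Every nonempty closed $T$-stable subset contains a fixed point, hence $X_\lambda$ is smooth of pure dimension $d$. The $T$-stable irreducible curves through $x_\mu$ are the closures of the coordinate axes. The $\gamma$ axis joins $x_\mu$ to $x_{s_\gamma\mu}$, and it lies in $X_\lambda$ exactly when $v_\gamma\in\cV_\mu$, that is, when $\mu\cdot\gamma\ge-m_\gamma$. The fixed points and stable curves of $X_\lambda$ thus form the graph used in (\ref{gkm}).

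We now apply three theorems on smooth projective varieties over an algebraically closed field.
\begin{itemize}
\item If a torus acts with finitely many fixed points and stable curves, the rational equivariant Chow ring consists of the tuples of polynomials that are congruent along each curve modulo its weight. Setting the equivariant parameters to zero gives the ordinary Chow ring \cite[Sections 2.3 and 3.4]{Brion}.
\item Such a variety is paved by affine spaces \cite{BB}. The cycle map therefore identifies its Chow ring with its cohomology ring after extending coefficients, with $\ell$-adic cohomology in positive characteristic.
\item In pure dimension $d$, the power $d-2j$ of an ample class maps $H^{2j}$ bijectively to $H^{2d-2j}$. This is the hard Lefschetz theorem \cite[Theorem 4.1.1]{Del}.
\end{itemize}
The first two identify $\cR_\lambda$ with the complexified Chow ring of $X_\lambda$, which is what we mean by the cohomology ring in (B). Poincar\'e duality gives $\cR_\lambda^*\cong\cR_\lambda$ as $\cR_\lambda$-modules. Since $R$ is irreducible, a positive multiple $\kappa\lambda$ lies in $\Lambda^\vee$. This dominant character of $T$ defines an ample line bundle on $G/\mathsf P_\lambda$, whose weight at $x_\mu$ is $\kappa\mu$ up to an overall sign. So $\omega$ is a nonzero multiple of an ample class, and (B) follows from (\ref{action}) and (\ref{omega}).

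By the third theorem, $\omega^{d-2j}:\cR_\lambda^j\to\cR_\lambda^{d-j}$ is bijective for $j\le d/2$. The kernel of $\omega^{d-2j+1}$ in $\cR^j_\lambda$ then has dimension $b_j-b_{j-1}$. Bases of these kernels generate Jordan chains of length $d+1-2j$, and by the Lefschetz decomposition the chains form a basis of $\cR_\lambda$. This proves (C).

We record two consequences. First, $e^{-\im tH}$ grows like $t^{d}$ on $\cE_\lambda$ although the spectrum is real. Second, if $U\neq0$, then some $m_{\alpha_i}\ge1$ and the corresponding fundamental weight has $d\ge1$. An interacting Hamiltonian (\ref{ham}) is therefore never diagonalizable, and no positive-definite scalar product on $\bigoplus_\lambda\cE_\lambda$ makes it Hermitian.

\section{Algebraic integrability in Calogero--Sutherland models}

In this section all $g_\alpha$ are positive integers. For a single coupling, the odd charge of \cite{CL19,CL21} is the chain $M(g{-}1)\cdots M(1{-}g)$, where $M(j)$ is the lowest intertwiner from coupling $j$ to $j{+}1$. The symbol of $M(j)$ is proportional to $\prod_{\alpha>0}(k\cdot\av+j)$ \cite{Opdam,Heck}, and symbols multiply. Up to normalization, the chain is therefore the charge $Q$ with symbol
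\begin{equation}\label{q}
q(k)=\prod_{\alpha>0}\ \prod_{j=-m_\alpha}^{m_\alpha}(k\cdot\av+j)\ .
\end{equation}
This polynomial is anti-invariant and quasi-invariant, and we use it to define $Q$ for two couplings as well. It follows that $Q^2=C_{q^2}$.

For each $W$-invariant choice $\tg_\alpha\in\{g_\alpha,1{-}g_\alpha\}$ we have a tower of periodic functions,
\begin{equation}
\cS_{\tg}=\Delta^{\tg}\,\C[P]^W\ ,\qquad\Delta^{\tg}=\prod_{\alpha>0}\sin^{\tg_\alpha}(\alpha\cdot z/2)\ ,
\end{equation}
where $\C[P]^W$ denotes the invariant trigonometric polynomials. These are the two towers for $A_2$ and the four towers for $G_2$ considered in \cite{CL19}. The following statements hold for every $R$.
\begin{enumerate}
\item[(D)] The charges restricted to $\cE_\lambda$ form the full algebra $\cR_\lambda$. They have exactly $b_0$ independent joint eigenstates in $\cE_\lambda$, one for each connected component of $X_\lambda$.
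\item[(E)] Suppose that $\lambda\cdot\alpha_i^\vee\ge g_{\alpha_i}$ for all $i$, which singles out the levels of the Hermitian model. Then $H=\lambda^2$ on $\cE_\lambda$, and $Q$ is diagonalizable there with eigenvalues $\pm q(\lambda)\ne0$, each occurring $|W|/2$ times. On every other $\cE_\lambda$ the charge $Q$ vanishes identically.
\item[(F)] Each tower is the direct sum of the spaces $\cS_{\tg}\cap\cE_\lambda$. The Jordan blocks of $H$ on such a space are given by (\ref{blocks}), with $b_j$ replaced by
\begin{equation}\label{btilde}
\tilde b_j=\#\{\mu\in W\lambda:\ \iota(\mu)=j\ ,\quad\mu\cdot\alpha_i^\vee\le-\tg_{\alpha_i}\ \text{for all } i\}\ .
\end{equation}
\end{enumerate}

\emph{The charges and the odd integral}
\medskip

The quasi-invariants are the kernel of the map
\begin{equation}
\C[k]\ \longrightarrow\bigoplus_{\alpha>0,\ 1\le j\le m_\alpha}\C[\Pi_{\alpha,j}]\ ,\qquad f\ \longmapsto\ (f-f\circ s_\alpha)\big|_{\Pi_{\alpha,j}}\ ,
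\end{equation}
which is a homomorphism of finitely generated $\C[k]^W$-modules. Completion at the maximal ideal of the orbit $W\lambda$ is exact, and the kernel of the completed map is $\widehat A$. Every element of $\widehat A$ thus agrees to any prescribed order with the expansion $(f(\mu{+}\xi))_\mu$ of a quasi-invariant $f$. By (\ref{ring}), terms of degree above $d$ vanish in $\cR_\lambda$, so every class is realized by a charge. The cohomology ring of a connected component is local, with one-dimensional socle by Poincar\'e duality. It contributes one joint eigenvector, and (D) follows.

The expansion of a positive coroot always contains a simple coroot of the same length. Under the hypothesis of (E) we therefore have $\lambda\cdot\av>m_\alpha$ for all $\alpha>0$. Then $d=0$, the ring $\cR_\lambda$ consists of the functions on $|W|$ points, and $Q$ multiplies by $q(w\lambda)=\mathrm{sgn}(w)\,q(\lambda)\neq0$.

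If the hypothesis fails, either $\lambda$ is orthogonal to a root, or it is regular with $d>0$. In the first case each $q(\mu{+}\xi)$ vanishes to an order higher than $d$, so $[\hat\sigma_Q]=0$. In the second case let $I$ be the nonempty set of roots counted by $d(\lambda)$. Anti-invariance gives
\begin{equation}
q(w\lambda+\xi)=\kappa\ \mathrm{sgn}(w)\prod_{\beta\in I}(-w\beta^\vee\cdot\xi)+\text{terms of degree}>d\ ,
\end{equation}
with $\kappa$ independent of $w$. The product runs over the tangent weights of $X_\lambda$ at $x_{w\lambda}$, and it is the only nonzero entry of the equivariant class of that point. Hence
\begin{equation}
[\hat\sigma_Q]\ \propto\ \sum_{w\in W}\mathrm{sgn}(w)\,[x_{w\lambda}]\ .
\end{equation}
Fix $\beta\in I$. The points $x_{w\lambda}$ and $x_{ws_\beta\lambda}$ lie on a rational curve in $X_\lambda$ and so have the same class. The sum cancels in pairs, which proves (E).

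\medskip
\emph{The towers}
\medskip

The Liouville charges preserve $\cS_{\tg}$ and act on it triangularly with respect to the dominance order of the orbit sums \cite{Heck}. The action is thus locally finite, which gives the direct sum in (F). The lowest modes of the elements of $\cS_{\tg}$ are the weights
\begin{equation}\label{modes}
\mu=-\nu-\tfrac12\sum_{\alpha>0}\tg_\alpha\,\alpha\ ,\qquad\nu\in P_+\ ,
\end{equation}
that is, all weights with $\mu\cdot\alpha_i^\vee\le-\tg_{\alpha_i}$. By (\ref{low}) the lowest mode of an element of $\cE_\lambda$ lies in $W\lambda$. So the lowest modes occurring in $\cS_{\tg}\cap\cE_\lambda$ are precisely the weights (\ref{modes}) in $W\lambda$.

Next we let the Weyl group act. For integer couplings $\Psi(z)$ is polynomial in $\xi$, and $u_\ell(z)=\ell([\Psi(z)])$ is a rational trigonometric function with poles only on the walls $\alpha\cdot z\in2\pi\Z$. Uniqueness of the Baker--Akhiezer function gives $\psi(wk,wz)=\chi(w)\psi(k,z)$, where $\chi(s_\alpha)=(-1)^{m_\alpha}$. Hence
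\begin{equation}
\Psi(wz)=\chi(w)\ w\cdot\Psi(z)\ ,\qquad(w\cdot f)_\mu(\xi)=f_{w^{-1}\mu}(w^{-1}\xi)\ ,
\end{equation}
which is Tymoczko's dot action \cite{Tym} twisted by $\chi$. Thus $z\mapsto wz$ acts on $\cE_\lambda$ by meromorphic continuation. It commutes with $H$ and preserves the grading $\cE_\lambda^j=(\cR_\lambda^j)^*$.

We claim that $\cS_{\tg}\cap\cE_\lambda$ is the isotypic component on which $u(s_\alpha z)=(-1)^{\tg_\alpha}u(z)$. One inclusion is clear. Conversely, by periodicity such a $u$ has the same parity across every wall of type $\alpha$. Near a generic point of the wall, with normal coordinate $y$, it starts with a power $y^n$ where $n\equiv\tg_\alpha$ mod $2$. The most singular part of $H$ is $-\partial_y^2+\tg_\alpha(\tg_\alpha{-}1)y^{-2}$. If $n<\tg_\alpha$, none of $n,n{-}2,\dots$ equals $\tg_\alpha$ or $1{-}\tg_\alpha$. Each application of $H-\lambda^2$ then lowers the leading power by exactly two, contradicting nilpotency. So $u/\Delta^{\tg}$ is invariant and has no poles, which proves the claim.

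It follows that $\cS_{\tg}\cap\cE_\lambda$ is graded and that the Lefschetz bijections restrict to it. It remains to find its graded dimensions. The lowest mode of a nonzero $u_\ell\in\cE^j_\lambda$ is the first $\eta\in W\lambda$ with $\ell([a^\eta])\ne0$. The bases $a^\eta$ and $\bar a^\eta$ are triangularly related, so it is also the first with $\ell([\bar a^\eta])\ne0$, and this forces $\iota(\eta)=j$. The dimension of a space of series equals the number of its distinct lowest modes. The part of degree $j$ therefore has dimension $\tilde b_j$, which proves (F).

By (\ref{modes}), counting the lattice points of a tower on an energy shell gives $\sum_j\tilde b_j$ for each orbit. This is the algebraic multiplicity, whereas the number of eigenstates is $\tilde b_{\lfloor d/2\rfloor}$.

\medskip
\emph{The $A_2$ model and further examples}
\medskip

For $A_2$ with $\alpha^2=2$, the Hamiltonian of \cite{CL21} in the centre-of-mass frame is $H_{CS}=2H$, with $z$ equal to twice the shifted particle coordinates. For Dynkin labels $\lambda=(a,b)$ its energy is $\frac43(a^2+ab+b^2)$. Evaluating (\ref{betti}) and (\ref{btilde}) gives Table~\ref{tab}. The tower at $g$ contributes one state in the row $m<b$ and none elsewhere, and this is the only row with $Q\neq0$.

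\begin{table}[h]
\caption{\label{tab}Jordan block sizes of the $A_2$ model for $m=g-1$ and $\lambda=(a,b)$ or $(b,a)$, where $a\ge b$.}
\begin{center}
\begin{tabular}{llll}
\hline
range of $\lambda$ & $(b_0,\dots,b_d)$ & blocks in $\cE_\lambda$ & blocks in the tower at $1{-}g$\\
\hline
$a=b=0$ & $(1)$ & $1$ & $1$\\
$b=0,\ m<a$ & $(3)$ & $1,1,1$ & $1$\\
$b=0<a\le m$ & $(1,1,1)$ & $3$ & $3$\\
$m<b$ & $(6)$ & $1,1,1,1,1,1$ & $1$\\
$0<b\le m<a$ & $(3,3)$ & $2,2,2$ & $2$\\
$0<b,\ a\le m<a+b$ & $(1,4,1)$ & $3,1,1,1$ & $3,1$\\
$0<b,\ a+b\le m$ & $(1,2,2,1)$ & $4,2$ & $4,2$\\
\hline
\end{tabular}
\end{center}
\end{table}

The shell of energy $\frac{28}{3}$ drawn in \cite{CL21} consists of the orbits of $(2,1)$ and $(1,2)$. In the tower at $1{-}g$ it has eight lattice points for $g=3$ and twelve for $g\ge4$, but in both cases only four eigenstates.

The table can be checked directly for $g=2$ and $\lambda=(1,1)$. Let $S_{ab}$ be the sum of $e^{\im\nu\cdot z}$ over the orbit of $(a,b)$, and let $\Delta=\prod_{\alpha>0}\sin(\alpha\cdot z/2)$. The operator
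\begin{equation}
\mathcal N=\Delta\,(H-2)\,\Delta^{-1}=-\partial^2+\sum_{\alpha>0}\cot(\alpha\cdot z/2)\ \alpha\cdot\partial
\end{equation}
acts as
\begin{equation}
\begin{gathered}
\mathcal NS_{11}=-2S_{11}-12\ ,\qquad\mathcal NS_{30}=\mathcal NS_{03}=-6S_{11}\ ,\\
\mathcal NS_{22}=-4(S_{30}+S_{03})-8S_{11}-24\ .
\end{gathered}
\end{equation}
This yields the eigenvector $S_{30}-S_{03}$ and the chain
\begin{equation}
S_{22}-16S_{11}\ \longmapsto\ -4(S_{30}+S_{03})+24S_{11}+168\ \longmapsto\ -288\ \longmapsto\ 0\ ,
\end{equation}
in agreement with the entry $3,1$.

For $A_{n-1}$ and the Weyl vector $\lambda=\rho$, the index $\iota$ counts descents of permutations when $g=2$. The $b_j$ are then the Eulerian numbers, and four particles have one block of size four and ten of size two. For $g\ge n$, and likewise for non-integer $g$, it counts inversions, and the largest block has size $\frac12n(n{-}1)+1$.

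For $G_2$, the numbers $\rho\cdot\av$ are $1,4,5$ on the short roots and $1,2,3$ on the long ones. The couplings $(g_{\rm short},g_{\rm long})=(5,2)$ give $d=3$ and $(b_j)=(1,5,5,1)$, hence one block of size four and four of size two. Here the variety (\ref{hess}) is defined in characteristic three.

\section{Outlook and open problems}

We have found the complete Jordan form of the periodic ${\cal PT}$-deformed Calogero--Sutherland model for all irreducible reduced root systems and all real couplings. At integer coupling the shift has two different effects. Each level of the Hermitian model grows into a multiplet of $|W|$ eigenstates on which $Q$ is invertible. All other levels are annihilated by $Q$, and they carry Jordan chains whenever $d(\lambda)>0$.

Several cases are not covered. At non-integer coupling the functions $\Delta^{g}$ and $\Delta^{1-g}$ generally obey twisted boundary conditions, and in such sectors the poles of (\ref{cfun}) must also be taken into account. We have not treated the non-reduced system $BC_r$, the deformed root systems, or the hyperbolic and elliptic potentials. The angular models of \cite{CL17,CL21} also lie outside our argument. Their degeneracies were likewise obtained by counting quantum numbers at negative coupling, and it remains to be decided whether they conceal Jordan blocks as well.

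\end{document}
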